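# Large Weights and Approximate Counting in the Treewidth Equivalence Class of SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwata and Yoshida proved that SAT, 3-SAT, Max 2-SAT and Independent Set have the same optimal exponent when parameterized by treewidth. Their method stores partial objective values in the bags, so weights up to $W$ cost a factor $W^{O(1)}$. We reduce this factor to $2^{O(\sqrt{\log W\log N})}$, where $N$ is the size of the unweighted instance. The equivalence therefore extends to weights $2^{O(\mathrm{tw})}$ and to weights with $o(\mathrm{tw}^2/\log N)$ bits. For weights of any magnitude that take $d$ distinct values, the factor is $N^{O(\sqrt d)}$. We prove an analogous equivalence for approximate counting.

## 1. Introduction

Every instance comes with a tree decomposition or a clique-width expression, whose width we denote by $k$. For a formula, the decomposition is of its primal graph. We use the following notation.

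- $N\ge2$ is the length of the instance, including the decomposition but excluding the weights.
- Weights are integers written in binary, of absolute value at most $W\ge 2$.
- $d$ is the number of distinct nonzero absolute values of weights.
- $O^*$ hides a polynomial in $N$ and $\log W$. Logarithms are binary.

For $\alpha>0$, let $H(\alpha)$ be the statement that *SAT parameterized by treewidth can be solved in time $O^*(2^{\alpha k})$*. The *treewidth SETH* says that $H(\alpha)$ fails for all $\alpha<1$.

### Previous results

**Theorem A** (Iwata and Yoshida [1, Theorems 1 and 2]). *For every $\alpha>0$, $H(\alpha)$ is equivalent to an $O^*(2^{\alpha k})$ algorithm for any one of 3-SAT, Max 2-SAT and Independent Set parameterized by treewidth, or Independent Set parameterized by clique-width.*

Lampis [2] proved that many problems, including unweighted optimization versions of SAT, are equivalent to the pathwidth analogue of the hypothesis. In [3] he derived the treewidth SETH from the $k$-SUM hypothesis and extended its consequences to Max Cut and $q$-Coloring. His equivalences for Weighted Independent Set under modulator parameters [4] use unary weights.

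Greilhuber, Marx, Osipov, Piecyk, Rzążewski and Živný [5] proved tight lower bounds under the treewidth SETH for conservative finite-valued CSPs with rational weights. They also note that the recently reported refutations of ETH do not refute this hypothesis.

Such lower bounds turn a fast weighted algorithm into a fast SAT algorithm. For the converse, the best bounds I know come from carrying counters through the decomposition, as in [1, Section 3], combined with Stockmeyer's hashing [6] in the case of counting. The table shows the factor by which $O^*(2^{\alpha k})$ is multiplied, assuming $H(\alpha)$.

| Task | Known method | This paper |
|---|---|---|
| Optimization with weights at most $W$ | $W^{O(1)}$ | $2^{O(\sqrt{\log W\log N})}$ |
| Optimization with $d$ arbitrary weight values | $N^{O(d)}$ | $N^{O(\sqrt d)}$ |
| Approximate counting of at most $Z$ solutions | $Z^{O(1)}$ | $2^{O(\sqrt{\log Z\log N})}$ |

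The first known bound preserves the exponent only when $\log W=o(k)+O(\log N)$. It leaves open, for example, that Independent Set takes time $O^*(1.1^k)$ while its version with $O(k)$-bit weights needs base 2. We rule this out.

### New results

Let $\mathcal L$ consist of the following problems.

- Min-Weight SAT parameterized by treewidth: minimize $w\cdot x$ over the satisfying assignments $x$ of a CNF.
- Weighted Max-SAT, Weighted Max 2-SAT, Weighted Max Cut and Weighted Independent Set, with positive weights, parameterized by treewidth.
- Weighted Independent Set parameterized by clique-width.

**Theorem 1.** *For every $\alpha>0$ and every $\Pi\in\mathcal L$, the following are equivalent.*

1. *$H(\alpha)$ holds.*
2. *$\Pi$ can be solved in time $O^*(2^{\alpha k+O(\Lambda)})$, where $\Lambda=\min\{\sqrt{\log W\log N},\ \sqrt d\,\log N\}$.*
3. *For every $\varepsilon>0$, $\Pi$ can be solved in time $O^*(2^{\alpha k}W^{\varepsilon})$.*

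The reductions are deterministic and find exact optima. The new implications are those from 1 to 2 and 3.

**Corollary 2.** *Let $\alpha^*=\inf\{\alpha:H(\alpha)\}$ and $\Pi\in\mathcal L$.*

*(a) For every constant $C\ge1$, the optimal exponent of $\Pi$ on instances with $W\le 2^{Ck}N^C$, defined by the same kind of infimum, equals $\alpha^*$.*

*(b) For every $\alpha>\alpha^*$ there is $\delta>0$ such that $\Pi$ can be solved in time $O^*(2^{\alpha k})$ whenever $\log W\le\delta k^2/\log N$ or $d\le\delta k^2/\log^2N$.*

**Theorem 3.** *For bounded-error randomized algorithms and every $\alpha>0$, $H(\alpha)$ is equivalent to the following statement. Given a CNF of treewidth $k$, an upper bound $Z\ge2$ on its number of models, and $\eta\in(0,1)$, that number can be approximated within a factor $1\pm\eta$ in time*
$$O^*\!\left(2^{\alpha k+O(\sqrt{\log Z\log N})}\,\eta^{-O(1)}\right).$$

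In particular, approximate counting loses nothing in the exponent on formulas with $o(k^2/\log N)$ variables.

### Method and credit

Near-optimality can be certified bag by bag: if the restriction of a solution to every bag extends to *some* nearly optimal solution, then the solution itself is nearly optimal. These extensions need not agree with each other. We can therefore verify them in separate branches of a new tree decomposition, where their widths do not add up. The branches handle the high-order digits of the weights, and the main tree keeps only counters for the next digits.

Weight scaling is classical [7]. Lemma 4 is a form of the min-marginal reparameterization used for graphical models; see [8]. The count of scales in Section 3 adapts a lemma of Goemans; see [9]. Lampis [3] used separate branches to check several hashes against one commitment. Section 5 uses the set lower bound test of Goldwasser and Sipser [10].

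## 2. Tools

Fix a CNF $\varphi$ on a set $X$ of $n\ge1$ variables, with model set $S\subseteq\{0,1\}^X$. Fix a rooted tree decomposition $(T,(\beta_t)_{t\in T})$ of width $k$ with $m$ nodes. A variable is *owned* by the highest node whose bag contains it.

By passing to a nice decomposition, we may assume that every node has at most two children and owns at most one variable. Enlarging $N$ polynomially, we assume $N\ge\max\{8,n,m\}$.

Let $V_t$ be the set of variables owned in the subtree of $t$. Let $\partial t$ be the intersection of $\beta_t$ with its parent's bag, with $\partial t=\emptyset$ at the root. Bags in the subtree of $t$ are contained in $V_t\cup\partial t$. All other bags are disjoint from $V_t$.

For $A\subseteq S$, define
$$\operatorname{Loc}(A)=\{x\in S:\ \text{for every }t\in T\text{ some }y\in A\text{ agrees with }x\text{ on }\beta_t\}.$$
Clearly $A\subseteq\operatorname{Loc}(A)$.

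**Lemma 4.** *Suppose $S\neq\emptyset$. Let $u\in\mathbb Z^X$ and $g(x)=u\cdot x-\min_{y\in S}u\cdot y$. If $g\le\Delta$ on $A$, then $g\le m\Delta$ on $\operatorname{Loc}(A)$.*

*Proof.* Let $x\in\operatorname{Loc}(A)$. List the nodes as $t_1,\dots,t_m$, with parents before children, and choose $y_i\in A$ agreeing with $x$ on $\beta_{t_i}$. We construct $z_i\in S$ that agrees with $x$ on the first $i$ bags and has $g(z_i)\le i\Delta$.

Take $z_1=y_1$. For $i>1$, the assignments $z_{i-1}$ and $y_i$ agree on $\partial t_i$. Exchange their values on $V_{t_i}$. Every clause lies in a bag, so both resulting assignments belong to $S$.

Let $z_i$ be the one that takes its values on $V_{t_i}$ from $y_i$, and let $z'$ be the other. Then $z_i$ agrees with $x$ on the first $i$ bags, and
$$g(z_i)\le g(z_i)+g(z')=g(z_{i-1})+g(y_i)\le i\Delta .$$
Finally, $z_m=x$. ∎

A *representation* of $A\subseteq S$ consists of:

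- a CNF on a superset of $X$ whose models project onto exactly $A$;
- a tree decomposition of this CNF that contains $T$ as a subtree, in which the bag of each $t\in T$ contains $\beta_t$.

We call the bags on $T$ the *main bags*. The *size* of a representation is the total number of literal occurrences, nodes and bag entries. Thus $(\varphi,T)$ represents $S$.

**Lemma 5 (adding a test).** *Let $M=2^\mu\le N^{O(1)}$, $u\in\mathbb Z^X$ and $I\subseteq\mathbb Z_M$. A representation of $A$ can be turned into one of $\{x\in A:\ u\cdot x\bmod M\in I\}$. Each main bag gains at most $3\mu$ variables, the other bags are unchanged, and the size grows by an additive $N^{O(1)}$.*

*Proof.* Give every $t\in T$ a $\mu$-bit register $c_t$. Require $c_t$ to equal, modulo $M$, the sum of its children's registers, plus $u_vx_v$ if $t$ owns $v$. Require the root register to lie in $I$.

Each requirement involves at most $3\mu+1$ bits, so its truth table gives at most $2M^3$ clauses. Put $c_t$ in the bags of $t$ and its parent. The registers are determined by $x$, and the root register equals $u\cdot x\bmod M$. ∎

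**Lemma 6 (refreshing).** *A representation of $A$ of size $s$ can be turned into one of $\operatorname{Loc}(A)$ of size $ms+N^{O(1)}$. The width does not increase, and the new main bags are exactly the sets $\beta_t$.*

*Proof.* Start with $(\varphi,T)$. For each $t\in T$, add a copy of the given representation in which all variables outside $\beta_t$ are replaced by fresh ones. An assignment $x$ extends to a model of this copy exactly when some $y\in A$ agrees with $x$ on $\beta_t$. The conjunction therefore projects onto $\operatorname{Loc}(A)$.

Join node $t$ of this copy to node $t$ of the new main tree. Both bags contain $\beta_t$, and the copy shares no other variable with the rest of the formula. The result is thus a tree decomposition, and no bag has grown. ∎

## 3. Removing the weights

**Proposition 7.** *Let $L=\min\{d,\lceil\log_N(W+1)\rceil\}$, and let $h\ge1$ be an integer. Min-Weight SAT can be solved deterministically in time $N^{O(1+L/h)}(\log W)^{O(1)}$ with a SAT oracle. Every query has length $N^{O(1+L/h)}$ and comes with a tree decomposition of width $k+O(h\log N)$.*

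*Proof.* One query decides whether $S$ is empty, so assume it is not. Negating the variables of negative weight changes the objective by a known constant. We may therefore assume $0\le w_v\le W$.

**Step 1: the scales.** Let $K$ be the least power of two with $K\ge N^3$. Put $M=K^2$ and $J=\lceil\log_K(W+1)\rceil$. For $0\le j\le J$, define
$$u^j=\lfloor w/K^{J-j}\rfloor,\qquad o_j=\min_{x\in S}u^j\cdot x,\qquad g_j(x)=u^j\cdot x-o_j,$$
where rounding is coordinatewise, and let
$$A_j=\{x\in S:g_j(x)\le2n\}.$$
Then $u^0=0$, $A_0=S$ and $u^J=w$.

For $j\ge1$, write $u^j=Ku^{j-1}+v^j$. The entries of $v^j$ lie in $[0,K-1]$. Hence both $v^j\cdot x$ and $o_j-Ko_{j-1}$ lie in $[0,(K-1)n]$, which gives
$$|g_j(x)-Kg_{j-1}(x)|\le(K-1)n.$$
If $x\in A_j$, it follows that $Kg_{j-1}(x)\le(K+1)n$. Thus $A_j\subseteq A_{j-1}$.

Define $e_j(x)=u^j\cdot x-Ko_{j-1}=Kg_{j-1}(x)+v^j\cdot x$. Then
$$0\le g_j(x)\le e_j(x)<3nK\le M\qquad\text{for all }x\in A_{j-1}.\tag{1}$$

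Let $C_j$ be the set of assignments that pass the test
$$(u^j\cdot x-o_j)\bmod M\in\{0,\dots,2n\}.$$
An assignment $x\in S$ with $g_j(x)<M$ passes exactly when $x\in A_j$. By (1), $g_j<M$ on $A_{j-1}$. By Lemma 4, $g_j\le2nm<M$ on $\operatorname{Loc}(A_j)$. Both sets contain $A_j$, so
$$A_j=A_{j-1}\cap C_j,\tag{2}$$
$$A_j=\operatorname{Loc}(A_j)\cap C_j.\tag{3}$$

**Step 2: few scales matter.** Call $j\geq 1$ *active* if $A_j\ne A_{j-1}$. We claim that there are at most $6d$ active indices.

For each active $j$, choose $x^j\in A_{j-1}\setminus A_j$. Put $\gamma_j=g_J(x^j)$ and $\lambda_j=K^{J-j}$. The entries of $w-\lambda_ju^j$ lie in $[0,\lambda_j)$, so $|g_J(x)-\lambda_jg_j(x)|\le n\lambda_j$ for all $x\in S$. Since $2n<g_j(x^j)<3nK$, we obtain
$$n\lambda_j<\gamma_j<4nK\lambda_j.$$
Consequently, active indices with $j'\ge j+3$ satisfy $\gamma_{j'}<4\gamma_j/K^2\le\gamma_j/K$.

Suppose there are more than $6d$ active indices. Taking every third one gives $p=2d+1$ positive gaps $a_1,\dots,a_p$ with $a_{i+1}\le a_i/K$. Then $(K-1)\sum_{l>i}a_l<a_i$ for every $i$. Hence the $K^p$ sums
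$$\sum_{i=1}^p c_ia_i,\qquad c_i\in\{0,\dots,K-1\},$$
are distinct.

On the other hand, each $a_i$ is the difference of the weights of two assignments. It is therefore an integer combination of the $d$ weight values with coefficients in $[-n,n]$. So the number of distinct sums is at most
$$(2p(K-1)n+1)^d\le(2pnK)^d\le K^{2d},$$
where we used $2pn\le2(2N+1)N\le K$. This contradicts $p=2d+1$ and proves the claim.

The number of active indices is thus at most $\min\{J,6d\}\le6L$.

**Step 3: the algorithm.** We maintain $o_j$ and a representation of $A_j$, starting with $o_0=0$ and $(\varphi,T)$. Stage $j$ proceeds as follows.

For each $\theta\in\{0,\dots,M-1\}$, temporarily add the test $e_j(x)\equiv\theta\pmod M$ to the representation of $A_{j-1}$, and query the oracle. By (1), the answers determine the set
$$E=\{e_j(x):x\in A_{j-1}\}.$$
Every minimizer of $u^j$ lies in $A_j\subseteq A_{j-1}$. Hence $o_j=Ko_{j-1}+\min E$, and $j$ is active exactly when $\max E-\min E>2n$. Now update the representation:

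- If $j$ is inactive, keep it unchanged.
- If $j$ is active, add the test $C_j$. By (2), the result represents $A_j$.
- If $j$ is active and the number of active indices so far is a multiple of $h$, then also refresh and add $C_j$ once more. By (3), the result still represents $A_j$.

After stage $J$ we know the optimum $o_J$. To find an optimal assignment, add the test $g_J(x)\equiv0\pmod M$ and fix the variables one at a time with $n$ more queries.

**Step 4: the cost.** A refresh resets the main bags to $\beta_t$. The main bags therefore never carry more than $h+1$ tests. Every other bag is a copy of an earlier main bag. All queries thus have width at most $k+3(h+1)\log M$.

There are at most $6L/h$ refreshes. Each multiplies the size by $m\leq N$ and adds $N^{O(1)}$. There are $O(L)=O(N)$ steps that add a permanent test, each adding $N^{O(1)}$. Every query therefore has length $N^{O(1+L/h)}$. There are $JM+n+1$ queries, and all arithmetic is on integers of $O(\log W+\log N)$ bits. ∎

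## 4. Proof of Theorem 1

**1 implies 2.** Apply Proposition 7 with $h=\max\{1,\lceil\sqrt L\rceil\}$, and answer the queries with the algorithm given by $H(\alpha)$. This solves Min-Weight SAT in time
$$2^{\alpha k}N^{O(1+\sqrt L)}(\log W)^{O(1)}=O^*(2^{\alpha k+O(\Lambda)}).$$

Each other problem in $\mathcal L$ reduces to Min-Weight SAT in polynomial time, with width at most $k+1$ and no increase in $W$ or $d$:

*Weighted Max-SAT and Max 2-SAT.* Replace each clause $C$ by $C\vee r_C$, where the fresh variable $r_C$ has the weight of $C$. Attach a bag consisting of $r_C$ and the variables of $C$.

*Weighted Max Cut.* Replace each edge $uv$ by the clauses $u\vee v$ and $\bar u\vee\bar v$, both with the weight of the edge, and apply the previous reduction. The falsified weight equals the uncut weight.

*Weighted Independent Set by treewidth.* Use a clause $\bar x_u\vee\bar x_v$ for each edge, and give $x_v$ weight $-w_v$.

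*Weighted Independent Set by clique-width.* We follow [1]. Give $x_v$ weight $-w_v$. For each node $o$ of the expression and each label $i$, introduce a variable $a_{o,i}$ of weight zero. Add these clauses:

- $x_v\to a_{o,i}$, if $o$ creates $v$ with label $i$;
- $a_{c,i}\to a_{o,\pi(i)}$ for every child $c$ of $o$ and every $i$, where $\pi$ is the relabeling performed at $o$ (the identity if there is none);
- $\bar a_{o,i}\vee\bar a_{o,j}$, if $o$ joins labels $i$ and $j$.

A selected vertex forces the variable of its current label at every ancestor. Hence the selected vertices are independent. Conversely, an independent set gives a model by letting $a_{o,i}$ say whether the set contains a vertex labeled $i$ at $o$.

Use the bag $\{a_{o,i}\}_i$ at $o$, together with $x_v$ at the leaf creating $v$. To pass from a child $c$ to $o$, first introduce $a_{o,j}$ if $o$ renames a label to $j$. Then, for each $i$ in turn, introduce $a_{o,i}$ if it is absent and forget $a_{c,i}$. All bags have size at most $k+2$.

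**2 implies 3.** For every constant $c$,
$$c\sqrt{\log W\log N}\le\varepsilon\log W+\frac{c^2}{4\varepsilon}\log N.$$

**3 implies 1.** Unit weights give an $O^*(2^{\alpha k})$ algorithm for the unweighted problem. For every $\Pi$ except Max Cut, $H(\alpha)$ follows directly or from Theorem A.

For Max Cut we use a standard reduction from Max 2-SAT. For literals $a$ and $b$,
$$2[a\vee b]=[a\ne b]+[a\ne0]+[b\ne0],$$
and a unit clause is the case $a=b$. Take a vertex for each variable, and add to every bag a vertex whose side of the cut represents 0. Each nonconstant term is then $[u=v]$ or $[u\ne v]$ for two vertices in a common bag.

A fresh $u$–$v$ path of length two contributes at best $1+[u=v]$ to the cut. A path of length three contributes at best $2+[u\ne v]$. Replacing the terms by such paths gives an equivalent unweighted instance of width $k+O(1)$. ∎

*Proof of Corollary 2.* For (a), statement 3 and $W^\varepsilon\le2^{\varepsilon Ck}N^{O(1)}$ show that the exponent is at most $\alpha^*$. The unit-weight reductions show that it is at least $\alpha^*$. For (b), either condition gives $\Lambda\le\sqrt\delta\,k$. Apply statement 2 with an exponent strictly between $\alpha^*$ and $\alpha$, and take $\delta$ small enough. ∎

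The result extends to larger domains.

**Corollary 8.** *Fix $q\ge3$ and $a\ge2$. Consider valued CSPs with domain size $q$, arity at most $a$, and cost tables with entries in $\{0,\dots,W\}\cup\{\infty\}$. If $H(\alpha)$ holds, they can be solved in time $O^*(q^{(\alpha+\varepsilon)k}W^\varepsilon)$ for every $\varepsilon>0$. For fixed $C\geq 1$ and $W\le2^{Ck}N^C$, they have an $O^*(c^k)$ algorithm with $c<q$ if and only if the treewidth SETH fails.*

*Proof.* Assign the variables to $k+1$ slots so that variables sharing a bag have different slots. Group the slots into blocks of a constant size $g$. Encode the contents of each block by $\lceil g\log q\rceil$ Boolean variables, forbidding unused codes.

The root receives fresh variables for all blocks. Every other node inherits its parent's Boolean variables, except for the block containing the slot of the variable it owns. For that block it receives fresh variables, constrained to agree with the old ones on the other slots. Its bag contains both versions of this block. Each CSP variable then has the same value in all bags that contain it.

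Forbid the tuples of infinite cost. For each other table entry, add a variable of that weight in its own pendant bag, and force it to be true when the tuple is used. This gives a Min-Weight SAT instance of polynomial size and width $k(\log q+1/g)+O(1)$. Take $g$ large and apply Theorem 1.

For the remaining direction, these CSPs include $q$-Coloring, which has no $O^*(c^k)$ algorithm with $c<q$ under the treewidth SETH [3]. ∎

## 5. Proof of Theorem 3

We may assume $|S|\le Z\le2^n$. Set
$$b=\lceil\sqrt{\log Z\log N}\rceil,\qquad r=\lceil(\log Z)/b\rceil.$$
Then $b,r\le N$ and $|S|\le2^{rb}$. One query detects $S=\emptyset$, so assume $S\ne\emptyset$. We first estimate $|S|$ within a factor $N^{O(r)}$.

### Pieces

Assign each clause to one node whose bag contains its variables. For $\sigma\in\{0,1\}^{\partial t}$, let $Z_t(\sigma)$ count the assignments to $V_t$ that, together with $\sigma$, satisfy all clauses assigned to the subtree of $t$.

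A set $U$ of at most $r$ nodes divides $T$ into *pieces*: the singletons of $U$ and the components of $T-U$. There are at most $3r+1$ pieces, and they form a rooted tree. For a piece $P$ with top node $t$, write $\partial P=\partial t$ and $Z_P=Z_t$.

An *extension* of $\sigma\in\{0,1\}^{\partial P}$ is an assignment $\tau$ to the variables owned in $P$ such that $(\sigma,\tau)$ satisfies the clauses assigned to $P$. It determines an assignment $\sigma_Q$ to $\partial Q$ for each child piece $Q$, and
$$Z_P(\sigma)=\sum_{\tau}\prod_QZ_Q(\sigma_Q).\tag{4}$$
For a family $G$ of sets $G_Q\subseteq\{0,1\}^{\partial Q}$, let $\deg^G_P(\sigma)$ count the extensions with $\sigma_Q\in G_Q$ for every child $Q$ of $P$.

**Lemma 9.** *There are a set $U$ of at most $r$ nodes, integers $\ell_P\in[0,b]$ and nonempty sets $G_P$ such that $\deg_P^G(\sigma)\ge2^{\ell_P}$ for all pieces $P$ and all $\sigma\in G_P$, and*
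$$\prod_P2^{\ell_P}\ge|S|/N^{O(r)}.$$

*Proof.* For $x\in S$, put
$$p_t(x)=\frac{\prod_{c\text{ child of }t}Z_c(x|_{\partial c})}{Z_t(x|_{\partial t})}\in(0,1].$$
The product over all nodes telescopes to $1/|S|\ge2^{-rb}$.

For a fixed $x$, repeatedly choose a lowest node whose remaining subtree has product less than $2^{-b}$. Add this node to $U$ and delete that subtree. The process stops after at most $r$ steps, and every component of $T-U$ has product at least $2^{-b}$. Some set $U$ arises from a set $S'$ of at least $|S|/(m+1)^r$ assignments. Fix this $U$.

Let $R_P$ be the set of pairs $(\sigma,\tau)$ induced on $P$ by members of $S'$. If $P$ is a component, each such pair satisfies
$$\frac{\prod_QZ_Q(\sigma_Q)}{Z_P(\sigma)}=\prod_{t\in P}p_t(x)\ge2^{-b},$$
where $x\in S'$ induces the pair. By (4), each $\sigma$ occurs in at most $2^b$ pairs of $R_P$. The same holds for the singletons of $U$, since they own at most one variable.

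Start with $F=S'$ and process the pieces bottom-up. At $P$, let $D_P(\sigma)$ count the pairs $(\sigma,\tau)\in R_P$ with $\sigma_Q\in G_Q$ for all children $Q$. Every $x\in F$ satisfies $1\le D_P(x|_{\partial P})\le2^b$. So we can choose $\ell_P\in\{0,\dots,b\}$ such that
$$G_P=\{\sigma:2^{\ell_P}\le D_P(\sigma)<2^{\ell_P+1}\}$$
contains $x|_{\partial P}$ for at least a $1/(b+1)$ fraction of $x\in F$. Discard the other members of $F$.

At the end, $|F|\ge|S'|/(b+1)^{3r+1}$. Choosing extensions top-down shows that $|F|\le\prod_P2^{\ell_P+1}$. Since $\deg_P^G\ge D_P$, the lemma follows. ∎

### Testing a candidate

Enumerate all $N^{O(r)}$ candidates $(U,\ell)$. Let $s=cN^2$ for a large integer constant $c$. For each piece $P$, choose independent uniformly random affine maps $h_{P,1},\dots,h_{P,s}$ over $\mathbb F_2$, from the variables owned in $P$ to $\max\{\ell_P-3,0\}$ bits.

Define sets $Y_P$ bottom-up. An index $i$ *succeeds* for $\sigma$ if one of the extensions counted by $\deg_P^Y(\sigma)$ satisfies $h_{P,i}(\tau)=0$. Put $\sigma$ in $Y_P$ if at least $s/2$ indices succeed. Accept the candidate if $Y_P\neq\emptyset$ for the root piece.

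Condition on the maps below $P$. There are two cases to bound.

- If $\deg^Y_P(\sigma)\ge2^{\ell_P}$, each index succeeds with probability at least $7/8$. This is immediate for $\ell_P\le3$. Otherwise it follows from pairwise independence and Chebyshev's inequality.
- If $\deg^Y_P(\sigma)<2^{\ell_P-6}$, each index succeeds with probability at most $1/8$, by a union bound.

By Hoeffding's inequality, the majority errs with probability at most $e^{-s/4}$ in either case. There are $2^{O(N\log N)}$ tuples $(U,\ell,P,\sigma)$. So with probability at least $1-4^{-N}$, all of them satisfy
$$\deg_P^Y(\sigma)\ge2^{\ell_P}\ \Longrightarrow\ \sigma\in Y_P\ \Longrightarrow\ \deg_P^Y(\sigma)\ge2^{\ell_P-6}.\tag{5}$$

Assume (5). For the candidate from Lemma 9, induction gives $G_P\subseteq Y_P$, so it is accepted. For every accepted candidate, induction with (4) gives $|S|\ge\prod_P2^{\ell_P-6}$. The largest such product over accepted candidates therefore lies between $|S|/N^{O(r)}$ and $|S|$.

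### Expressing the test in SAT

We recursively construct a CNF $\Psi_P$ whose models project onto $Y_P$. It contains $s$ copies of the clauses of $P$. The copies share $\partial P$ and have fresh copies of the owned variables.

Copy $i$ has its own copy of $\Psi_Q$ for every child $Q$, attached along $\partial Q$. It computes $h_{P,i}(\tau)$ by bitwise running sums along $P$, with a register of at most $b$ bits at each node. It also has a flag $f_i$ which, if true, forces the hash to be zero. A binary counter requires $\sum_if_i\ge s/2$.

By induction, every model has $\sigma\in Y_P$. Conversely, if $\sigma\in Y_P$, give each successful index its witness and a true flag. The other copies reuse any one of these witnesses, with a false flag.

For the decomposition, take a path of $s$ bags. Bag $i$ contains $\partial P$, the flag $f_i$ and two consecutive counter values. Attach to it the $i$-th copy of $P$, with the registers added to the bags and $f_i$ added to the top bag. Within that copy, attach a path bag of each $\Psi_Q$ to the parent of the top node of $Q$.

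The width is $k+O(b+\log N)$. Each piece is copied at most $s^{3r+1}$ times, so the length is $N^{O(r)}$. Under $H(\alpha)$, we thus estimate $|S|$ within a factor $\rho=N^{O(r)}$ in time
$$2^{\alpha k+O(b)}N^{O(r)}=O^*\!\left(2^{\alpha k+O(\sqrt{\log Z\log N})}\right).$$

### Improving the estimate

We use the following result of Sinclair and Jerrum [11, Section 4]. Suppose that, for every assignment to a prefix of the $n$ variables, an oracle estimates the number of models extending it within a factor $\rho$. Then the number of models can be approximated within $1\pm\eta$, with probability at least $3/4$, in $\operatorname{poly}(n,\rho,1/\eta)$ steps and oracle calls.

Fixing a prefix only adds unit clauses, so our estimator applies. We store each estimate when it is first requested. There are fewer than $2^{n+1}$ prefixes, so all estimates are valid except with probability at most $2^{1-N}$. If the SAT algorithm is randomized, repetition makes its total error negligible. The extra factor $\operatorname{poly}(\rho)=N^{O(r)}$ fits within the stated running time.

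### The converse

Suppose the counting algorithm exists. Given $\varphi$, choose $u\in\{1,\dots,2n\}^X$ uniformly. For each $\theta\in\{0,\dots,2n^2\}$, use Lemma 5 with $M>2n^2$ to add the condition $u\cdot x=\theta$. The width becomes $k+O(\log N)$, and the new variables are determined by $x$.

Run the counter on each formula with $Z=2$ and $\eta=1/2$, stopping it at its time bound and amplifying by repetition. If $\varphi$ is unsatisfiable, all estimates are zero with high probability. Otherwise, by the Isolation Lemma [12], with probability at least $1/2$ one formula has exactly one model, and its estimate is then positive with high probability. Repeating this procedure proves $H(\alpha)$. ∎

## 6. What remains open

Theorem 1 does not preserve the exponent for completely unrestricted binary weights. It gives no such guarantee when both $\log W=\Omega(k^2/\log N)$ and $d=\Omega(k^2/\log^2N)$. The reductions also create branching decompositions even from paths, so they do not prove the analogous statements for pathwidth.
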